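\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{Rigidity of transversely conformal foliations\\ with locally symmetric leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the transversely conformal foliations of closed manifolds, of codimension at least two, whose leaves are modelled on a symmetric space of noncompact type without hyperbolic plane factors. Such a foliation is Riemannian, or comes from a M\"obius action of a cocompact lattice, or comes from an affine action on a flat manifold.

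The main step is a splitting theorem for locally free actions of semisimple Lie groups. It assumes only that the holonomy is uniformly quasiconformal, and needs no invariant measure. We deduce it from the vanishing of a twisted first cohomology and an entropy estimate.

As an application we determine the simple Lie groups for which every locally free, transversely conformal action of codimension two is a suspension over a lattice.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a connected semisimple Lie group with finite center and no compact factors, acting locally freely from the right on a closed connected manifold $M$. Manifolds, actions on them, foliations and metrics are $C^\infty$. The orbits form a foliation $\mc F$. We write $q$ for its codimension, $E=TM/T\mc F$ for its normal bundle, and
\[
D(x,g)\colon E_x\to E_{xg}
\]
for the map induced by $g\in G$. We call $\mc F$ {\em Riemannian}, respectively {\em transversely conformal}, if $E$ has a metric for which every $D(x,g)$ is an isometry, respectively a similarity. We call it {\em transversely quasiconformal} if
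\[
\sup_{x\in M,\ g\in G}\|D(x,g)\|\,\|D(x,g)^{-1}\|<\infty .
\]
The same words apply to any foliation, by means of its linear holonomy. For instance a transversely holomorphic foliation of complex codimension one is transversely conformal. We say that the action {\em splits} if $M$ is equivariantly diffeomorphic to
\[
\Gamma\backslash(Y\times G),
\]
where $Y$ is a simply connected manifold and $\Gamma$ is a subgroup of $\Diff(Y)\times G$ acting freely and properly discontinuously on $Y\times G$.

We first recall what is known. Zimmer \cite{Zi} proved that a minimal Lie foliation whose leaves are isometric to a symmetric space of noncompact type without rank one factors is a pullback of a homogeneous foliation. Meigniez and Nozawa \cite{MN} allowed all factors except the hyperbolic plane, obtained smooth conjugacy to a homogeneous foliation up to finite covering, and deduced a rigidity theorem for Riemannian foliations. All these foliations have a transverse invariant measure, and so do those in the foliated Mostow rigidity theorem of Pansu and Zimmer \cite{PZ}. Without such a measure, Arosemena Serrato \cite{Ar} classified the locally free actions of higher rank simple groups in codimension one.

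In this paper we solve the problem for transversely conformal foliations of every codimension $q\ge2$. These often have no transverse invariant measure, so that the methods used for Riemannian foliations are not available.

\begin{thm}[Splitting]\label{split}
Assume that no factor of $G$ is locally isomorphic to $\SL(2,\bb R)$, that $q\ge2$, and that $\mc F$ is transversely quasiconformal. Then $T\mc F$ has exactly one $G$--invariant continuous complement in $TM$. This complement is $C^\infty$ and integrable, and the action splits.
\end{thm}

Let $X$ be a symmetric space of noncompact type. By an {\em $X$--foliation} we mean a foliation $\mc G$ of a closed connected manifold $W$, together with a $C^\infty$ metric on $T\mc G$ for which all leaves are locally isometric to $X$.

\begin{cor}\label{fol}
Assume that $X$ has no hyperbolic plane factor, and let $\mc G$ be a transversely quasiconformal $X$--foliation of codimension at least two. Then the universal cover of $W$ is a product $Y\times X$, foliated by the copies of $X$, and $\pi_1(W)$ acts on it as a subgroup of $\Diff(Y)\times\Isom(X)$.
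\end{cor}

In the conformal case the factor $Y$ can be identified. If a closed cocompact subgroup $H$ of $G$ acts on a closed manifold $F$, then $G$ acts on the closed manifold $F\times_HG$. This is the {\em induced} action, and it is called a {\em suspension} when $H$ is a lattice.

\begin{thm}[Classification]\label{class}
Assume that no factor of $G$ is locally isomorphic to $\SL(2,\bb R)$, that $q\ge2$, and that $\mc F$ is transversely conformal. Then one of the following holds.
\begin{itemize}
\item[(1)] $\mc F$ is Riemannian.
\item[(2)] The action is the suspension of a conformal action of a cocompact lattice on a finite quotient of the round sphere $S^q$.
\item[(3)] There are a proper parabolic subgroup $Q$ of $G$ with abelian unipotent radical $U$, and a closed cocompact subgroup $H$ of $Q$ with identity component $U$, such that the action is induced from an affine action of $H$ on a finite quotient of a torus $\Gamma_1\backslash(\bb R^q\times U)$. Here $U$ acts by translations, and the linear parts preserve both factors and are similarities of $\bb R^q$.
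\end{itemize}
\end{thm}

Case (1) is the setting of \cite{Zi} and \cite{MN}. In rank one, case (3) occurs only for three ratios of the dimensions.

\begin{cor}\label{rankone}
Let $X$ have rank one and dimension $n\ge3$, and let $\mc G$ be a transversely conformal $X$--foliation of codimension $q\ge2$ which is not Riemannian. Then either $Y=S^q$ in Corollary \ref{fol}, with $\pi_1(W)$ acting by M\"obius maps, or $X$ is real hyperbolic,
\[
q\in\left\{\tfrac12(n-1),\ n-1,\ 2(n-1)\right\},
\]
and $\mc G$ is finitely covered by the weak stable foliation of the suspension flow of a hyperbolic toral automorphism.
\end{cor}

\begin{cor}\label{two}
Let $G$ be simple, with Lie algebra different from $\mf{so}(2,1)$, $\mf{so}(3,1)$ and $\mf{so}(5,1)$. If $q=2$ and $\mc F$ is transversely conformal, then the action is the suspension of a conformal action of a cocompact lattice on a closed surface. In particular, let a complex simple group of rank at least two act holomorphically and locally freely on a compact connected complex manifold, with orbits of complex codimension one. Then the action is biholomorphic to the suspension of an action on a compact Riemann surface.
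\end{cor}

In Section \ref{examples} we see that the three ratios and the three exceptions all occur. We also see that neither the assumption on the factors nor quasiconformality can be dropped from Theorem \ref{split}. Codimension one is not treated here.

The complements of $T\mc F$ form an affine space over the sections of $\mf g\otimes E^*$, so the obstruction to finding an invariant one is a first cohomology class. Quasiconformality makes the representation of $G$ on the $L^q$ sections of $E^*$ uniformly bounded. Hence the following proposition applies.

\begin{prop}\label{vanish}
Assume that no factor of $G$ is locally isomorphic to $\SL(2,\bb R)$. Let $\pi$ be a strongly continuous isometric representation of $G$ on a reflexive real Banach space $B$. Then every continuous affine action of $G$ on $\mf g\otimes B$ with linear part $\Ad\otimes\,\pi$ has exactly one fixed point. In particular $H^1(G;\mf g\otimes B)=0$.
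\end{prop}

For unitary $\pi$ this is the vanishing theorem behind Weil's local rigidity; see \cite{We} and \cite{BW}. We prove it by turning a cocycle into a vector field on the boundary, as in the infinitesimal form of Mostow rigidity; see McMullen \cite{Mc}.

The complement obtained in this way is only measurable. To make it smooth we show that from every point a definite proportion of the directions in the leaf have almost no transverse expansion, and we recover the complement from those directions alone. The sign of the transverse exponent of a conformal foliation was studied by Deroin and Kleptsyn \cite{DK}. We determine it by an entropy argument of the kind used by Brown, Rodriguez Hertz and Wang \cite{BRW}. Case (3) of Theorem \ref{class} is close to the structure theory of similarity structures due to Kourganoff \cite{Ko}; see also Flamencourt and Zeghib \cite{FZ}.

\section{Vanishing of cohomology with reflexive coefficients}

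\subsection{Vector fields on the flag manifold}\label{notation}
Fix an Iwasawa decomposition $G=KAN$. Let $K_0$ be the centralizer of $A$ in $K$, let $P=K_0AN$, and let $\bar N$ be opposite to $N$. Then
\[
\mf g=\bar{\mf n}\oplus\mf p,\qquad\mf p=\mf g_0\oplus\mf n,\qquad\bar{\mf n}=\bigoplus_{\gamma>0}\mf g_{-\gamma}.
\]
We use the inner product on $\mf g$ given by the Killing form and the Cartan involution, and identify $\mf g/\mf p$ with $\bar{\mf n}$. Let $A^+\subset A$ be the open positive chamber. Since $G$ has no compact factors, $N$ and $\bar N$ generate $G$, and
\begin{equation}\label{core}
\bigcap_{g\in G}\Ad(g)\mf p=0 .
\end{equation}

A vector field on $G/P$ is the same as a map $f\colon G\to\mf g/\mf p$ with $f(gh)=\Ad(h^{-1})f(g)$ for all $h\in P$. The field induced by $Z\in\mf g$ is $g\mapsto\Ad(g^{-1})Z$.

Let $\alpha$ be a simple root. Since $[\mf g_{-\alpha},\mf n]\subset\mf p$, the subspace $\mf g_{-\alpha}$ of $\mf g/\mf p$ is $P$--invariant, and $P$ acts on it by similarities. So it defines a $G$--invariant distribution $\mc D_\alpha$ on $G/P$ with an invariant conformal structure. We need the following form of Liouville's theorem; see Yamaguchi \cite{Ya} and Cowling, De Mari, Kor\'anyi and Reimann \cite{CDKR}. For $\SL(2,\bb C)$ it is the description of the holomorphic vector fields on the Riemann sphere.

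\begin{thm}\label{liouville}
Let $G$ be simple and not locally isomorphic to $\SL(2,\bb R)$. If the flow of a smooth vector field on $G/P$ preserves every $\mc D_\alpha$ and its conformal structure, then the field is induced by an element of $\mf g$.
\end{thm}

The statement extends to semisimple $G$ with no factor locally isomorphic to $\SL(2,\bb R)$. Indeed the $\mc D_\alpha$ belonging to one simple factor generate the tangent bundle of the corresponding factor of $G/P$, so such a flow is a product of flows.

We express the hypothesis as a differential equation. Let $\mf{co}(\mf g_{-\alpha})$ be the sum of the scalar and the skew endomorphisms of $\mf g_{-\alpha}$, and let $\Sym_\alpha$ be the space of traceless symmetric ones. Put
\begin{equation}\label{Walpha}
W_\alpha=\Hom(\mf g_{-\alpha},\bar{\mf n})/\mf{co}(\mf g_{-\alpha})
=\Sym_\alpha\oplus\bigoplus_{\gamma>0,\ \gamma\ne\alpha}\Hom(\mf g_{-\alpha},\mf g_{-\gamma}).
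\end{equation}
For $f\colon G\to\bar{\mf n}$ let $\mc S_\alpha f\colon G\to W_\alpha$ be the class of
\[
\mf g_{-\alpha}\ni Z\mapsto Zf+[Z,f],
\]
where $Zf$ is the derivative along the left invariant field $Z$. The operator $\mc S_\alpha$ commutes with left translations, and it takes right $K_0$--equivariant maps to right $K_0$--equivariant maps.

\begin{lem}\label{weak}
Assume that no factor of $G$ is locally isomorphic to $\SL(2,\bb R)$. If $f$ is a continuous vector field on $G/P$ and $\mc S_\alpha f=0$ in the sense of distributions for every simple root $\alpha$, then $f$ is induced by an element of $\mf g$.
\end{lem}

\begin{proof}
Suppose first that $f$ is smooth. In the chart $\bar N\ni\bar n\mapsto g\bar nP$, the distribution $\mc D_\alpha$ and its conformal structure are left invariant, and the field has components $f(g\bar n)$ in the left invariant frame. The bracket of a left invariant field $Z$ with it has components $Zf+[Z,f]$. So $\mc S_\alpha f=0$ says that the flow preserves $\mc D_\alpha$ conformally, and Theorem \ref{liouville} applies.

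In general, convolve $f$ on the left with a smooth approximate identity of $G$. We obtain smooth solutions converging to $f$, and the fields induced by $\mf g$ form a finite dimensional space.
\end{proof}

\subsection{Proof of Proposition \ref{vanish}}
We write the affine action as $u\mapsto g\cdot u$. The operators $\Ad(g)$ and $\pi(g)$ act on the first and on the second factor of $\mf g\otimes B$. As $P$ preserves $\mf p$, it acts affinely on $(\mf g/\mf p)\otimes B$.

\begin{lem}\label{Pfixed}
The group $P$ has a unique fixed point $v$ in $(\mf g/\mf p)\otimes B$. For every $u\in\mf g\otimes B$ and $a\in A^+$, the image of $a^k\cdot u$ tends to $v$ as $k\to\infty$.
\end{lem}

\begin{proof}
Take as norm the sum of the norms of the coordinates in a basis of root vectors. Then each $a\in A^+$ is a strict contraction, so it has a unique fixed point $v$, which attracts every point. The group $K_0A$ commutes with $a$ and therefore fixes $v$. In particular $v$ does not depend on $a$. For $n\in N$ we have
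\[
\|n\cdot v-v\|=\|a^k\cdot(a^{-k}na^k)\cdot v-a^k\cdot v\|\le\|(a^{-k}na^k)\cdot v-v\|\to0 ,
\]
since $a^{-k}na^k\to1$.
\end{proof}

For $u\in\mf g\otimes B$ define $\hat u\colon G\to\mf g\otimes B$ by $\hat u(g)=\Ad(g^{-1})(g\cdot u)$. Then
\begin{equation}\label{hat}
\widehat{h\cdot u}(g)=\Ad(h)\hat u(gh),\qquad\hat u_1(g)-\hat u_2(g)=\pi(g)(u_1-u_2).
\end{equation}
By the second identity, $\hat u$ modulo $\mf p\otimes B$ depends only on $u$ modulo $\mf p\otimes B$. So $v$ determines a continuous map $\hat v\colon G\to(\mf g/\mf p)\otimes B$. By the first identity, $\hat v$ is a $B$--valued vector field on $G/P$.

\begin{lem}\label{Szero}
For every simple root $\alpha$ we have $\mc S_\alpha\hat v=0$ in the sense of distributions.
\end{lem}

\begin{proof}
Averaging any point with a smooth compactly supported probability density on $G$, we find $u$ whose orbit map is smooth. For such a point put $\kappa_u(Z)=\frac{d}{dt}\big|_{t=0}e^{tZ}\cdot u$. Differentiating \eqref{hat} at $h=1$ gives
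\[
(Z\hat u)(g)+[Z,\hat u(g)]=\pi(g)\kappa_u(Z).
\]
Let $f_u$ be the $\bar{\mf n}$--component of $\hat u$. Restrict the last equation to $Z\in\mf g_{-\alpha}$ and project it to $\bar{\mf n}$. The $\mf n$--component of $\hat u$ contributes nothing, and its $\mf g_0$--component contributes an element of $\mf{co}(\mf g_{-\alpha})\otimes B$. Hence
\[
\mc S_\alpha f_u(g)=\pi(g)\sigma_u,
\]
where $\sigma_u\in W_\alpha\otimes B$ is the class of $\kappa_u$.

Now let $a\in A^+$. We have $\kappa_{a\cdot u}(Z)=\Ad(a)\pi(a)\kappa_u(\Ad(a^{-1})Z)$, so $\sigma_{a\cdot u}=(a\otimes\pi(a))\sigma_u$. Also $f_{a^k\cdot u}\to\hat v$ uniformly, by Lemma \ref{Pfixed} and \eqref{hat}. Therefore
\begin{equation}\label{limit}
\mc S_\alpha\hat v(g)=\lim_{k\to\infty}\pi(g)\left(a^k\otimes\pi(a^k)\right)\sigma_u
\end{equation}
in the sense of distributions. We examine the summands of \eqref{Walpha} one at a time.

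On $\Hom(\mf g_{-\alpha},\mf g_{-\gamma})$ the element $a$ acts by the scalar $e^{(\alpha-\gamma)(\log a)}$. Since $\alpha$ is simple and $\gamma\ne\alpha$, we can choose $a\in A^+$ making this scalar less than $1$. So this component of $\mc S_\alpha\hat v$ vanishes.

On $\Sym_\alpha$ the element $a$ acts trivially. Let $s$ be the component of $\sigma_u$ in $\Sym_\alpha\otimes B$. As $B$ is reflexive, the mean ergodic theorem shows that the Ces\`aro means of $\pi(a^k)s$ converge in norm to a vector $\bar s$ fixed by $\pi(a)$. For $h\in N$ or $h\in\bar N$, the number
\[
\|\pi(h)\bar s-\bar s\|=\|\pi(a^{-k}ha^k)\bar s-\bar s\|
\]
tends to $0$ as $k\to+\infty$ or $k\to-\infty$. So $\bar s$ is fixed by $\pi(G)$, and \eqref{limit} shows that $\mc S_\alpha\hat v$ is the constant $\bar s$. This constant map is right $K_0$--equivariant, so $\bar s\in(\Sym_\alpha)^{K_0}\otimes B$. By a theorem of Kostant \cite{Kos}, $K_0$ is transitive on the unit sphere of each root space of dimension at least two. Hence $(\Sym_\alpha)^{K_0}=0$ and $\bar s=0$.
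\end{proof}

By Lemmas \ref{weak} and \ref{Szero}, for every $\ell\in B^*$ the field $\ell\circ\hat v$ is induced by an element of $\mf g$. By \eqref{core}, an element of $\mf g$ is a fixed linear function of finitely many values of the field it induces. So there is $w\in\mf g\otimes B$ with $\hat v(g)\equiv\Ad(g^{-1})w$ modulo $\mf p\otimes B$ for all $g$. If $u$ is a lift of $v$, this says that $g\cdot u-w\in\Ad(g)\mf p\otimes B$. Equivalently,
\begin{equation}\label{allg}
g^{-1}\cdot w\ \text{ projects to $v$ for every }g\in G .
\end{equation}
By \eqref{core} at most one point $w$ has property \eqref{allg}. The set of such points is $G$--invariant, so $w$ is fixed. Conversely every fixed point has property \eqref{allg}, by Lemma \ref{Pfixed}. This proves Proposition \ref{vanish}.

\section{Splitting of transversely quasiconformal actions}
In this section the assumptions of Theorem \ref{split} are in force, and we keep the notation of Section \ref{notation}.

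\subsection{A measurable invariant complement}
Write $R_g(x)=xg$. The action identifies each $T_x\mc F$ with $\mf g$, and then $dR_g$ acts on $T\mc F$ as $\Ad(g^{-1})$. Fix a metric on $E$ and put
\[
J(x,g)=|\det D(x,g)|^{1/q}.
\]
This is a smooth multiplicative cocycle, and quasiconformality gives
\begin{equation}\label{qc}
\|D(x,g)\|\le CJ(x,g),\qquad\|D(x,g)^{-1}\|\le CJ(x,g)^{-1}.
\end{equation}
The metrics on $\mf g$ and $E$ define a volume on $M$. Since $G$ is unimodular, the Jacobian of $R_g$ is $J(\cdot,g)^q$.

Let $B=L^q(M;E^*)$ and $(\pi(g)\xi)_x=\xi_{xg}\circ D(x,g)$. By \eqref{qc} and a change of variables, $\|\pi(g)\|\le C$. So $\pi$ is isometric for the equivalent norm $\sup_g\|\pi(g)\xi\|$. It is strongly continuous, and $B$ is reflexive because $q\ge2$.

A complement of $T\mc F$ is the image of a right inverse $T\colon E\to TM$ of the projection. The group acts on right inverses by
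\[
(g\cdot T)_x=(dR_g)^{-1}\circ T_{xg}\circ D(x,g).
\]
Fix a smooth right inverse $T_0$. We get a continuous affine action on $T_0+\mf g\otimes B$ with linear part $\Ad\otimes\,\pi$. By Proposition \ref{vanish} it has a unique fixed point $T=T_0+u$. This already proves the uniqueness in Theorem \ref{split}. With the smooth map $b(x,h)=(h\cdot T_0-T_0)_x$, the invariance of $T$ reads
\begin{equation}\label{inv}
u_x=\Ad(h)\circ u_{xh}\circ D(x,h)+b(x,h)
\end{equation}
for each $h\in G$ and almost every $x$.

\subsection{Absence of transverse expansion}
Fix $a\in A^+$. The map $R_a$ expands the $\bar N$--orbits and contracts the $N$--orbits.

\begin{lem}\label{entropy}
If a probability measure $\nu$ on $M$ is invariant under $a$ and $\bar N$, then $\int\log J(x,a)\,d\nu(x)\le0$.
\end{lem}

\begin{proof}
Every $a$--invariant function in $L^2(\nu)$ is $\bar N$--invariant, by the argument applied to $\bar s$ above. So almost every ergodic component of $\nu$ for $R_a$ is $\bar N$--invariant, and we may assume that $\nu$ is ergodic. Suppose that $\lambda=\int\log J(x,a)\,d\nu>0$. By \eqref{qc} all Lyapunov exponents of $R_a$ on $E$ equal $\lambda$. Hence the negative exponents of $R_a$ on $TM$ are those on $\mf n$, and the stable manifolds are the $N$--orbits. The sum of the negative exponents is $-\Sigma$, where $\Sigma=\log\det\Ad(a)|_{\mf n}$.

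We first check that $h_\nu(R_a)\ge\Sigma$. Take a small symmetric neighborhood $V$ of $1$ in $\bar N$ with $aVa^{-1}\subset V$. By local freeness there is $\varepsilon>0$ such that $d(y,y\bar n)>2\varepsilon$ for all $y\in M$ and $\bar n\in a^{-1}Va\setminus V$. Consider a Bowen ball
\[
B_k=\{y\mid d(xa^j,ya^j)<\varepsilon\text{ for }0\le j\le k\}.
\]
If $\bar n\in V\setminus a^kVa^{-k}$, then $a^{-j}\bar na^j\in a^{-1}Va\setminus V$ for some $j\le k$, so $B_k$ and $B_k\bar n$ are disjoint. Comparing Haar measures, we find at least $ce^{k\Sigma}$ pairwise disjoint $\bar N$--translates of $B_k$, with $c>0$ independent of $k$. Thus $\nu(B_k)\le c^{-1}e^{-k\Sigma}$, and the Brin--Katok formula \cite{BK} gives $h_\nu(R_a)\ge\Sigma$.

Ruelle's inequality \cite{Ru} for $R_a^{-1}$ gives $h_\nu(R_a)\le\Sigma$. So the entropy of $R_a^{-1}$ equals the sum of its positive exponents. By Ledrappier and Young \cite[Theorem A and Corollary 6.1.4]{LY}, for a $C^2$ diffeomorphism this equality forces the conditional measures on unstable manifolds to be absolutely continuous. Moreover the ratio of their densities at two points is the infinite product of the ratios of the unstable Jacobians along the two backward orbits. For $R_a^{-1}$ the unstable manifolds are the $N$--orbits, and the unstable Jacobian with respect to Haar measure is constant. So the conditional measures are Haar measures, and $\nu$ is $N$--invariant.

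It follows that $\nu$ is $G$--invariant. Then $g\mapsto\int\log J(x,g)\,d\nu$ is a homomorphism $G\to\bb R$, hence zero. This contradicts $\lambda>0$.
\end{proof}

Fix a probability measure $m$ on $G$ with a smooth compactly supported density.

\begin{lem}\label{many}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$ and all $x\in M$,
\[
m\left\{g\in G\mid J(x,ga^n)\le e^{\varepsilon n}\right\}\ge\delta .
\]
\end{lem}

\begin{proof}
We claim that $\int\log J(x,ga^n)\,dm(g)\le\varepsilon n/2$ for all large $n$ and all $x$. Otherwise choose points $x_n$ where this fails, for infinitely many $n$, and let $\nu$ be a weak limit point of the measures
\[
\frac1n\sum_{j=0}^{n-1}\int_G\delta_{x_nga^j}\,dm(g).
\]
Clearly $\nu$ is $a$--invariant. For $\bar n\in\bar N$ we have $ga^j\bar n=g(a^j\bar na^{-j})a^j$ and $a^j\bar na^{-j}\to1$. The right translates of $m$ by these elements tend to $m$ in total variation, so $\nu$ is $\bar N$--invariant. The cocycle identity gives $\int\log J(x,a)\,d\nu\ge\varepsilon/2$, which contradicts Lemma \ref{entropy}.

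On the support of $m$ we also have $\log J(x,ga^n)\ge-C_0n$ for a constant $C_0$. If $t$ is the measure in the statement, then $-C_0t+\varepsilon(1-t)\le\varepsilon/2$. So $\delta=\varepsilon/(2C_0+2\varepsilon)$ works.
\end{proof}

\subsection{Smoothness of the complement}
\begin{prop}\label{smooth}
The section $u$ is $C^\infty$.
\end{prop}

\begin{proof}
Let $p\colon\mf g\to\bar{\mf n}$ be the orthogonal projection, and choose $c>0$ with $\|p\Ad(a^n)\|\le e^{-cn}$ for all $n\ge0$. Fix an integer $r\ge0$ and $0<\varepsilon<c/(r+1)$. We will show that $u$ is $C^r$. Constants denoted by $C$ do not depend on $n$.

Put $\Pi_g=p\Ad(g^{-1})$. Take a smooth function $\chi_0\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
\chi(x,g)=\chi_0\left(e^{-\varepsilon n}J(x,ga^n)\right),\qquad
\Theta(x)=\int_G\chi(x,g)\,\Pi_g^*\Pi_g\,dm(g).
\]
For a unit vector $Z\in\mf g$, the analytic map $g\mapsto\Pi_gZ$ is not identically zero by \eqref{core}, so its zero set is null. By compactness of the unit sphere there is $\eta>0$ such that $m\{g\mid|\Pi_gZ|<\eta\}\le\delta/2$ for all unit $Z$, where $\delta$ is given by Lemma \ref{many}. Hence $\Theta(x)\ge\eta^2\delta/2$ for all large $n$ and all $x$.

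Take $h=ga^n$ in \eqref{inv}, multiply by $\Theta(x)^{-1}\chi(x,g)\Pi_g^*\Pi_g$, and integrate against $m$. We obtain
\begin{equation}\label{fixed}
u=\mc Lu+f,
\end{equation}
where $f$ is a smooth section and
\[
(\mc Lw)_x=\Theta(x)^{-1}\int_G\chi(x,g)\,\Pi_g^*\,p\Ad(a^n)\circ w_{xga^n}\circ D(x,ga^n)\,dm(g).
\]
Since $\pi$ is uniformly bounded, the norm of $\mc L$ on $L^q$ is at most $Ce^{-cn}$.

Next we estimate derivatives. Embed $\mf g\otimes E^*$ isometrically in a trivial bundle, so that its sections become vector valued functions. Then $\mc L$ is an operator of the form
\[
(\mc K_\Psi w)(x)=\int_G\Psi(x,h)\,w(xh)\,dh
\]
with a smooth compactly supported matrix kernel $\Psi$. By \eqref{qc} and the choice of $\chi$,
\begin{equation}\label{kernel}
\int_G\|\Psi(x,h)\|\,dh\le Ce^{(\varepsilon-c)n},\qquad
\|D(x,h)\|\le Ce^{\varepsilon n}\ \text{ on the support of }\Psi .
\end{equation}

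Choose smooth vector fields $Z_1,\dots,Z_s$ spanning $TM$. The vector $dR_h(Z_i)_x$ is the sum of a vector in the image of $T_0$, of length at most $C\|D(x,h)\|$, and a vector tangent to $\mc F$. So
\[
dR_h(Z_i)_x=\sum_kc_{ik}(x,h)(Z_k)_{xh}+\zeta_i(x,h),\qquad|c_{ik}(x,h)|\le C\|D(x,h)\|,
\]
with smooth $c_{ik}$ and smooth $\zeta_i(x,h)\in\mf g=T_{xh}\mc F$. The derivative of $w$ along $\zeta_i$ is a derivative of $h\mapsto w(xh)$, and it can be moved onto the kernel by integration by parts. Therefore
\[
Z_i\mc K_\Psi w=\sum_k\mc K_{c_{ik}\Psi}(Z_kw)+\mc K_{\Psi_i}w
\]
for further smooth compactly supported kernels $\Psi_i$. This formula holds for any such kernel, so we may iterate it. Let $|w|_j$ be the maximum of the supremum norms of the derivatives $Z_{i_1}\cdots Z_{i_j}w$. Using \eqref{kernel}, we get for $0\le j\le r$
\[
|\mc Lw|_j\le Ce^{((j+1)\varepsilon-c)n}|w|_j+C_n\sum_{i<j}|w|_i ,
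\]
where $C_n$ may depend on $n$.

Fix $n$ so large that the coefficients of $|w|_j$, and the norm of $\mc L$ on $L^q$, are at most $1/2$. For small $\tau>0$ the operator $\mc L$ is then a strict contraction for the $C^r$ norm $\sum_{j\le r}\tau^j|w|_j$. So \eqref{fixed} has a $C^r$ solution. It has only one solution in $L^q$, and hence $u$ is $C^r$.
\end{proof}

\subsection{Proofs of Theorem \ref{split} and Corollary \ref{fol}}
Let $\omega$ be the smooth $\mf g$--valued $1$--form on $M$ which is the identity on $T\mc F=\mf g$ and vanishes on the image of $T$.

\begin{lem}\label{flat}
We have $d\omega+\frac12[\omega,\omega]=0$.
\end{lem}

\begin{proof}
Since $T$ is invariant, $R_g^*\omega=\Ad(g^{-1})\omega$. So the curvature $\Omega=d\omega+\frac12[\omega,\omega]$ is a section of $\mf g\otimes\bigwedge^2E^*$, and
\[
\Omega_x=\Ad(g)\circ\Omega_{xg}\circ{\textstyle\bigwedge^2}D(x,g).
\]
Taking $g=a^n$ gives $|p\,\Omega_x|\le Ce^{-cn}J(x,a^n)^2$. The integral of $J(\cdot,a^n)^q$ is the volume of $M$, so $\int_M|p\,\Omega|^{q/2}\le Ce^{-cnq/2}$ for all $n$. Thus $\Omega$ takes values in $\mf p$. By the displayed formula it then takes values in every $\Ad(g)\mf p$, and it vanishes by \eqref{core}.
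\end{proof}

In particular $\ker\omega$ is tangent to a foliation $\mc T$, which is a Lie foliation. The action lifts to an action of the universal covering group $\tilde G$ on the universal cover $\tilde M$. By Lemma \ref{flat} there is a map $\Delta\colon\tilde M\to\tilde G$ which pulls back the left Maurer--Cartan form to $\omega$. It satisfies $\Delta(xg)=\Delta(x)g$. Put $Y=\Delta^{-1}(1)$. Then $(y,g)\mapsto yg$ is a diffeomorphism $Y\times\tilde G\to\tilde M$, so $Y$ is connected and simply connected.

A deck transformation commutes with $\tilde G$ and changes $\Delta$ by a left translation. So it belongs to $\Diff(Y)\times\tilde G$. The kernel of $\tilde G\to G$ acts by central deck transformations which are trivial on $Y$. Dividing by it, we get $M=\Gamma\backslash(Y\times G)$. This proves Theorem \ref{split}.

\begin{proof}[Proof of Corollary \ref{fol}]
Let $G$ be the identity component of $\Isom(X)$, and let $o\in X$ be fixed by $K$. Let $\hat M$ be the set of Riemannian coverings from $X$ onto leaves of $\mc G$. Taking derivatives at $o$, we identify it with the set of linear isometries $T_oX\to T_x\mc G$ which preserve the curvature tensor. The curvature is a smooth equivariant map from the orthonormal frame bundle of $T\mc G$ to a single orbit of the orthogonal group. So $\hat M$ is a smooth principal bundle over $W$, whose structure group is the compact stabilizer of $o$.

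The group $\Isom(X)$ acts on $\hat M$ smoothly and locally freely by precomposition, and the orbit foliation of $G$ is the pullback of $\mc G$. Theorem \ref{split} applies to each component $M$ of $\hat M$. By uniqueness the invariant complement is preserved by all of $\Isom(X)$, so it descends to $W$. The manifold $M/K=\Gamma\backslash(Y\times X)$ is a finite cover of $W$. Hence $Y\times X$ is the universal cover of $W$. The deck transformations preserve both product foliations and the metric along $X$, as required.
\end{proof}

\section{Classification in the conformal case}

\subsection{Proof of Theorem \ref{class}}\label{proofclass}
We use four known results.
\begin{itemize}
\item[(a)] The conformal group of a connected Riemannian manifold of dimension $q\ge2$ preserves a metric in the conformal class, unless the manifold is conformally equivalent to $S^q$ or $\bb R^q$ (Ferrand \cite{Fe}; see also Schoen \cite{Sc}).
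\item[(b)] If the leaves of a Lie foliation of a closed manifold have polynomial growth, then the closure of its holonomy group has nilpotent Lie algebra (Carri\`ere \cite{Ca}).
\item[(c)] Every closed cocompact subgroup $H$ of $G$ lies in a parabolic subgroup $Q$ with the following property (Witte \cite{Wi}). Write $Q^\circ=LCU$, where $U$ is the unipotent radical, $L$ is the product of the noncompact simple factors of a Levi subgroup, and $C$ is the product of its maximal compact factor and its split center. Then $H^\circ=L_0C_0U$, where $L_0$ is a connected normal subgroup of $L$ and $C_0$ is a connected closed subgroup of $C$.
\item[(d)] A cocompact discrete subgroup of the semidirect product of a simply connected nilpotent Lie group with a compact group of automorphisms meets the nilpotent group in a lattice, and this lattice has finite index in it (Auslander \cite{Au}).
\end{itemize}

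Write $M=\Gamma\backslash(Y\times G)$. Let $\bar\gamma$ denote the $G$--component of $\gamma\in\Gamma$, and let $H$ be the closure of the group of all $\bar\gamma$. The projection $M\to H\backslash G$ is an equivariant fiber bundle. So $H$ is cocompact, and the action is induced from the action of $H$ on the closed manifold
\[
F=\Gamma\backslash(Y\times H).
\]
The invariant conformal structure of $E$ defines a conformal structure on $Y$ preserved by $\Gamma$. If $\Gamma$ preserves a metric on $Y$, we are in case (1). If $Y=S^q$, then $\gamma\mapsto\bar\gamma$ is a proper map, so its kernel is finite, $H$ is a lattice, and we are in case (2). By (a) it remains to treat $Y=\bb R^q$, with $\Gamma$ acting by similarities whose ratios $r(\gamma)$ are not all $1$.

\begin{lem}\label{ratio}
The homomorphism $r$ comes from a continuous homomorphism on $H$, and the Lie algebra $\mf h$ of $H$ is nilpotent.
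\end{lem}

\begin{proof}
Use a metric on $E$ in the invariant conformal class. It lifts to $\phi(y,g)^2|dy|^2$, where $\phi(\gamma y,\bar\gamma g)\,r(\gamma)=\phi(y,g)$. If $x$ is the image of $(y,g)$, then $J(x,h)=\phi(y,gh)/\phi(y,g)$. A similarity with $r(\gamma)\ne1$ has a fixed point $y$, and there $r(\gamma)^{-1}=\phi(y,\bar\gamma)/\phi(y,1)$. So for every $\gamma\in\Gamma$,
\[
|\log r(\gamma)|\le\sup_{x\in M}|\log J(x,\bar\gamma)| .
\]
This proves the first assertion.

Fix $g\in G$. Each point $(y,g)$ is moved into a fixed compact set by some $\gamma$, and then $\bar\gamma$ and $\log r(\gamma)$ are bounded independently of $y$. So $\log\phi(\cdot,g)$ is bounded. Thus each leaf of $\mc T$ is covered by a manifold biLipschitz to $\bb R^q$, and (b) applies.
\end{proof}

Apply (c). Since $\mf h$ is nilpotent, $L_0$ is trivial. The Lie algebra of $C_0$ consists of semisimple elements, so it centralizes $\mf u$, and by duality it centralizes the opposite nilradical as well. It therefore lies in the sum of the simple ideals of $\mf g$ contained in the Levi subalgebra. That sum lies in the Lie algebra of $L$, so $C_0$ is trivial. Hence $H^\circ=U$.

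The quotient $Q/H$ is compact, and $Q$ contains an element which contracts $\mf u$. The derivative of $\log r$ is an $H$--invariant linear form on $\mf u$. Its $Q$--orbit is thus bounded, so it is zero, and $r=1$ on $U$.

Let $\Gamma_0=\{\gamma\in\Gamma\mid\bar\gamma\in U\}$. Since $U$ is open in $H$, we have $F=\Gamma_0\backslash(\bb R^q\times U)$, and the projection of $\Gamma_0$ is dense in $U$. So $\Gamma_0$ is a cocompact discrete subgroup of $(\bb R^q\times U)\rtimes\mathrm O(q)$. By (d),
\[
\Gamma_1=\Gamma\cap(\bb R^q\times U)
\]
is a lattice in $\bb R^q\times U$ of finite index in $\Gamma_0$. It is normal in $\Gamma$. Therefore conjugation by any $\gamma\in\Gamma$ has determinant $\pm1$ on $\bb R^q\oplus\mf u$, and also on its derived algebra $[\mf u,\mf u]$.

The first fact shows that $\mf u\ne0$, since $r$ is not trivial. So $Q$ is proper. The second shows that $|\det|$ on $[\mf u,\mf u]$ is trivial on $H$, hence bounded on $Q$. This forces $[\mf u,\mf u]=0$. So $F$ is a finite quotient of the torus $\Gamma_1\backslash(\bb R^q\times U)$. Finally, every element of $H$ has the form $u_0\bar\gamma$ with $u_0\in U$, and it acts on $F$ by the affine map
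\[
(y,u)\mapsto\left(\gamma^{-1}y,\ \bar\gamma^{-1}uu_0\bar\gamma\right).
\]
We are in case (3), and Theorem \ref{class} is proved.

\subsection{Proofs of Corollaries \ref{rankone} and \ref{two}}
The next lemma belongs to the theory of algebraic numbers with conjugates on two circles; see Dubickas and Smyth \cite{DS}. We include the short proof.

\begin{lem}\label{galois}
Suppose that a matrix in $\GL(q+d,\bb Z)$ has $q\ge1$ eigenvalues of modulus $r\ne1$ and $d\ge1$ eigenvalues of modulus $s\ne r$. Then $q/d\in\{\frac12,1,2\}$.
\end{lem}

\begin{proof}
Take an irreducible factor of the characteristic polynomial, and let $I_r$ and $I_s$ be the sets of its roots of modulus $r$ and $s$. We have $r^qs^d=1$ and $r^{|I_r|}s^{|I_s|}=1$, so $|I_r|/|I_s|=q/d$. Choose a Galois automorphism $\sigma$ which moves some root of $I_r$ into $I_s$. For $z\in I_r$ we have $z\bar z=r^2$, so $|\sigma z|\,|\sigma\bar z|$ does not depend on $z\in I_r$. Hence $\sigma$ moves either all or exactly half of $I_r$ into $I_s$. In the same way it moves all or half of $I_s$ into $I_r$. The numbers of roots moved in the two directions are equal, and the lemma follows.
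\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
Apply Theorem \ref{class} to the manifold $M$ from the proof of Corollary \ref{fol}. An invariant metric on $E$ would descend to the finite cover $M/K$ of $W$, and summing over the sheets would make $\mc G$ Riemannian. So case (1) is excluded. Case (2) gives $Y=S^q$.

In case (3), $Q$ is minimal and its unipotent radical is abelian. So $X$ is real hyperbolic, $\dim U=n-1$, and $Q$ acts on $\mf u$ by similarities. Take $\gamma\in\Gamma$ with $r(\gamma)\ne1$. It preserves the lattice $\Gamma_1$, and Lemma \ref{galois} gives the values of $q$. The group $\Gamma/\Gamma_0=H/U$ is a cocompact lattice in $Q/U\simeq K_0A$, so $\Gamma_1\rtimes\langle\gamma\rangle$ has finite index in $\Gamma$. In horospherical coordinates $X=U\times\bb R$, the quotient of $\bb R^q\times X$ by this subgroup is the mapping torus of a hyperbolic affine map of $\Gamma_1\backslash(\bb R^q\times U)$. Such a map has a fixed point, so it is conjugate to an automorphism. For one of the two directions of the flow, the leaves $\{y\}\times U\times\bb R$ are the weak stable leaves.
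\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
It suffices to show that the group $H$ of Section \ref{proofclass} is discrete. By uniformization, $Y$ is $S^2$, $\bb R^2$ or $\bb H^2$. The case $Y=S^2$ is clear.

Suppose that $Y=\bb R^2$ and $r$ is not trivial. Consider the action of $\Gamma$ on $\bb R^2\oplus\mf u$ by conjugation. If an element acts trivially on $\bb R^2$, its fixed subspace contains $\bb R^2$ and is rational with respect to $\Gamma_1$. Since $\Gamma_1$ projects densely to $U$, that subspace is everything. The linear similarities of $\bb R^2$ form a virtually abelian group, so the image of $H$ in $\GL(\mf u)$ is virtually abelian. As $G$ is simple, $\mf u$ and the opposite nilradical generate $\mf g$, so $Q/U$ acts on $\mf u$ with finite kernel. Hence the cocompact lattice $H/U$ of $Q/U$ is amenable, and $Q$ is minimal. Since $U$ is abelian, $\mf g=\mf{so}(d+1,1)$ with $d=\dim U$. Lemma \ref{galois} gives $d\in\{1,2,4\}$, which we have excluded.

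Otherwise $\Gamma$ acts by isometries on $\bb R^2$ or $\bb H^2$, and it is a cocompact lattice in $\Isom(Y)\times G$. Then $H\backslash G$ has a finite invariant measure, and by Borel's density theorem $H$ is discrete or equal to $G$. If $Y=\bb R^2$, then $\mf h$ is nilpotent by (b), so $H\ne G$. If $Y=\bb H^2$ and $H=G$, then a subgroup of finite index in $\Gamma$ is an irreducible lattice in $\mathrm{PSL}(2,\bb R)\times G$. By Margulis' arithmeticity theorem \cite{Ma}, $\mf g$ would be $\mf{so}(2,1)$ or $\mf{so}(3,1)$. So $H$ is discrete in all cases.

In the holomorphic case, the image of the invariant complement under the complex structure is again an invariant complement. By uniqueness the leaves of $\mc T$ are complex curves. So $F$ is a compact Riemann surface on which $H$ acts holomorphically, and the diffeomorphism $F\times_HG\to M$ is holomorphic.
\end{proof}

\section{Examples}\label{examples}

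\subsection{Actions induced from tori}
Suppose that $\Lambda\in\GL(q+d,\bb Z)$ preserves a decomposition $\bb R^q\oplus\bb R^d$, expanding the first summand and contracting the second, both by orientation preserving similarities for suitable inner products. Then $H=\bb R^d\rtimes_\Lambda\bb Z$ is a closed cocompact subgroup of $G=\SO(d+1,1)^\circ$, and it acts locally freely on $\bb T^{q+d}$. The induced action is transversely conformal of codimension $q$. It is not Riemannian, since some leaf has contracting holonomy. It is not a suspension, since $M/K$ is the mapping torus of $\Lambda$ and so $\pi_1(M)$ is solvable. For $q=1$ these manifolds appear in the classification of transversely hyperbolic flows by Thurston and Epstein \cite{Ep}.

Let $\Lambda_2$ and $\Lambda_3$ be the companion matrices of $t^2-3t+1$ and $t^3-t-1$. The second has one real eigenvalue greater than $1$ and two nonreal ones. Direct sums of copies of $\Lambda_3$, of $\Lambda_2$, or of $\Lambda_3^{-1}$ give every pair $(q,d)$ with $q/d=\frac12$, $1$, or $2$ respectively. So all values in Corollary \ref{rankone} occur. For $q=2$ we obtain $d=4,2,1$, which are the three exceptions in Corollary \ref{two}.

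\begin{rem}
Case (3) also occurs in higher rank. The quadratic form $x_1^2+\dots+x_k^2-\sqrt2\,x_0^2$, with $k\ge2$, and its Galois conjugate realize $\bb Z[\sqrt2]^{k+1}$ as a lattice in $\bb R^{k,1}\oplus\bb R^{k+1}$. The integral orthogonal group of the form and the unit $3+2\sqrt2$ act on $\bb R^{k+1}$ by similarities, and they generate a cocompact lattice in the group of linear similarities of $\bb R^{k,1}$. We add the translations of $\bb R^{k,1}$, pass to a subgroup of finite index, and induce. This gives a transversely conformal action of $\SO(k+1,2)^\circ$ of codimension $k+1$.
\end{rem}

\subsection{Necessity of the assumptions}
Take the mapping torus of a pseudo-Anosov diffeomorphism of a closed surface, with smoothly varying hyperbolic metrics on the fibers, and multiply it by a circle. The fibers form a Riemannian $\bb H^2$--foliation of codimension two. If the conclusion of Corollary \ref{fol} held, the monodromy would be isotopic to an isometry, which is false. So hyperbolic plane factors have to be excluded.

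Next let $G=\SO(n,1)^\circ$, with $n\ge3$, act on a compact quotient of $\SO(n+1,1)^\circ$. The decomposition $\mf{so}(n+1,1)=\mf g\oplus\bb R^{n,1}$ gives an invariant complement which is not integrable. Any other continuous invariant complement differs from it by a bounded equivariant map to $\Hom(\bb R^{n,1},\mf g)$. The values of such a map have bounded $G$--orbits, so they are $G$--fixed and hence zero. Thus this action does not split, and Theorem \ref{split} fails without the assumption of quasiconformality.

\end{document}
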